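\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HF}{\mathrm{H}\underline{\F}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Purity of Conjugation Spaces is Visible on Cellular Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitsch, Ricka, and Scherer proved that a space of finite type with an involution is a conjugation space precisely when it is homologically pure. We give a short proof on cellular chains. It rests on the observation that an equivariant chain map to a conjugation sphere is the same thing as a Borel cocycle of the shape prescribed by the conjugation equation. Neither geometric fixed points nor $RO(\C_2)$-graded cohomology are needed. The method also shows that the finite type hypothesis can be dropped.
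\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a pointed space on which the group $\C_2=\{e,\tau\}$ acts, and let $X_{h\C_2}=(E\C_{2+}\wedge X)/\C_2$ be its Borel construction. We write $\HH^*$ for reduced cohomology with coefficients in $\F=\mathbf Z/2$. A Borel class can be restricted to the underlying space and to the fixed points:
\[
\HH^*(X)\xleftarrow{\ \rho\ }\HH^*(X_{h\C_2})\xrightarrow{\ r\ }\HH^*(X^{\C_2})[b],
\]
where $b$ generates $\HH^1(B\C_2)$. Hausmann, Holm, and Puppe singled out the spaces for which these two maps behave as they do for $\mathbb CP^n$ with complex conjugation.

\begin{definition}\label{def:conj}
\cite[Section~3.1]{HHP} The space $X$ is a \emph{conjugation space} if $\HH^{\mathrm{odd}}(X)=0$ and it admits a \emph{frame}. A frame consists, for each $n\geq 0$, of
\begin{enumerate}
\item[a)] a linear isomorphism $\kappa\colon \HH^{2n}(X)\to\HH^n(X^{\C_2})$ and
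\item[b)] a linear map $\sigma\colon\HH^{2n}(X)\to\HH^{2n}(X_{h\C_2})$ with $\rho\sigma=\mathrm{id}$,
\end{enumerate}
subject to the \emph{conjugation equation}
\[
r\sigma(x)=\kappa(x)b^n+(\text{terms of degree $<n$ in $b$}).
\]
\end{definition}

The condition $\HH^{\mathrm{odd}}(X)=0$ is explicit in \cite{HHP} and tacit in \cite{PRS}. It is needed for the theorem below, since the zero maps form a frame on $S^1\wedge\C_{2+}$.

Frames are unique and multiplicative \cite{HHP}, and Franz and Puppe showed that the lower terms in the equation are Steenrod squares of $\kappa(x)$ \cite{FP}. Descriptions of conjugation spaces that do not mention a frame were given by Olbermann \cite[Remark~2.4]{Ol} and, through Kalinin's effectivity, by Kharlamov and R\u{a}sdeaconu \cite[Proposition~2.22]{KR}. This note concerns the homotopical description due to Pitsch, Ricka, and Scherer \cite{PRS}. Let $\HF$ be the Eilenberg--Mac Lane $\C_2$-spectrum of the constant Mackey functor with value $\F$, and let $\alpha$ be the sign representation.

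\begin{definition}\label{def:pure}
\cite[Definition~5.1]{PRS} The space $X$ is \emph{homologically pure} if, for some family $(n_i)_{i\in I}$ of non-negative integers, the $\HF$-modules $X\wedge\HF$ and $\bigvee_{i\in I}\Sigma^{n_i(1+\alpha)}\HF$ are weakly equivalent.
\end{definition}

Call $X$ \emph{of finite type} if every $\HH^k(X)$ is finite dimensional. Our aim is a new proof of the main result of \cite{PRS}.

\medskip
\noindent{\bf Theorem~\ref{thm:main}} (Pitsch--Ricka--Scherer){\bf .}
{\it For a pointed $\C_2$-space of finite type, being a conjugation space is equivalent to being homologically pure.}
\medskip

The original proof goes through isotropy separation, Stong's computation of the $RO(\C_2)$-graded coefficients of $\HF$, the splitting of the geometric fixed points of $\HF$, a comparison of Bredon with Borel cohomology, and Nakayama's lemma. The recent work of Ghosh, Kumar, and Pande on the Klein four group \cite{GKP} follows the same route. We use none of these tools. The one fact we quote about $\HF$, apart from its ring structure, is that cellular chains compute its integer graded homology theory.

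The idea is as follows. Borel cochains are polynomials in $b$ whose coefficients are ordinary cochains. An equivariant chain map from the cellular chains of $X$ to those of $S^{n(1+\alpha)}$ turns out to be exactly a Borel cocycle of total degree $2n$ and of degree at most $n$ in $b$. The conjugation equation imposes this same bound on the fixed points, and one spreads it to all of $X$ by cancelling leading terms.

We keep from \cite[Section~6]{PRS} the plan of lifting a basis of $\HH^*(X)$ to a map into a wedge of spheres, and of testing this map on the underlying space and on the fixed points. The study of $\HF$-modules through explicit complexes of permutation modules is developed by Dugger, Hazel, and May \cite{DHM}, whose classification theorem we do not need. Other sources are indicated where they are used.

The paper is organized as follows. Section~\ref{sec:chains} restates purity in terms of chains, and Section~\ref{sec:spheres} describes the chain maps to a conjugation sphere. The two implications are proved in Sections~\ref{sec:pureconj} and~\ref{sec:conjpure}, which completes the proof of the theorem. In Section~\ref{sec:finite} we go on to remove the finite type hypothesis.

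\section{Equivariant chains and modules}\label{sec:chains}

Definitions~\ref{def:conj} and~\ref{def:pure} depend only on the equivariant weak homotopy type, so all our spaces are pointed $\C_2$-CW complexes. Let $C(X)$ be the reduced cellular chain complex of $X$ over $\F$, with differential $d$, and put $t=1+\tau$. Then $t^2=0$ and $td=dt$.

\subsection{Fixed points}
For a complex $C$ of $\F[\C_2]$-modules we have $C^{\C_2}=\ker t$, and we set $\bar C=\ker t/\operatorname{im}t$. An equivariant chain map $\phi$ induces chain maps $\phi^{\C_2}$ and $\bar\phi$. Every cell of $X$ is either fixed or free, so $C(X)^{\C_2}=C(X^{\C_2})\oplus tC(X)$ and
\[
\overline{C(X)}=C(X^{\C_2}).
\]
The functor $C\mapsto\bar C$ is known as the Brauer quotient; see \cite{Fu} for its relation to geometric fixed points. The next lemma is the classical argument of Smith theory \cite[Chapter~III]{Br}.

\begin{lemma}\label{lem:smith}
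Let $\phi\colon C(X)\to C(Y)$ be an equivariant quasi-isomorphism. Then $\phi^{\C_2}$ is a quasi-isomorphism if and only if $\bar\phi$ is one.
\end{lemma}

\begin{proof}
The cone $Z$ of $\phi$ is acyclic and bounded below, and the cones of $\phi^{\C_2}$ and $\bar\phi$ are $Z^{\C_2}$ and $\bar Z$. Consider the exact sequences
\[
0\to Z^{\C_2}\to Z\xrightarrow{t}tZ\to0
\quad\text{and}\quad
0\to tZ\to Z^{\C_2}\to\bar Z\to0.
\]
The first gives $\HH_{k+1}(tZ)\cong\HH_k(Z^{\C_2})$. So if $Z^{\C_2}$ is acyclic, then $tZ$ is too, and hence $\bar Z$ by the second sequence. If $\bar Z$ is acyclic, then $\HH_{k+1}(Z^{\C_2})\cong\HH_{k+1}(tZ)\cong\HH_k(Z^{\C_2})$ for all $k$, and these groups vanish for $k<0$.
\end{proof}

\subsection{From modules to chains}
We work in the triangulated homotopy category of $\HF$-modules. For $K=e$ and $K=\C_2$, the module $\Sigma^k(\C_2/K)_+\wedge\HF$ corepresents $\pi_k^K$, and weak equivalences are the maps that induce isomorphisms on all these groups. Cellular chains compute Bredon homology (see for instance \cite[Section~3]{HHR}): there is an isomorphism
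\begin{equation}\label{eq:bredon}
\pi_*^K(X\wedge\HF)\cong\HH_*\bigl(C(X)^K\bigr),
\end{equation}
compatible with cellular maps, connecting homomorphisms, the action of $\tau$, and restriction from $\C_2$ to $e$.

It is known that $\HF$-modules are equivalent to a derived category of permutation modules \cite{SS,DHM,Fu}. We need much less than this, and the usual induction over skeleta provides it.

\begin{proposition}\label{prop:chains}
The $\HF$-modules $M=X\wedge\HF$ and $N=Y\wedge\HF$ are weakly equivalent if and only if there is an equivariant chain map $\phi\colon C(X)\to C(Y)$ such that $\phi$ and $\bar\phi$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smith}, it suffices to find for each module map $f\colon M\to N$ an equivariant chain map $\phi$, and for each $\phi$ an $f$, such that $\pi_*^K(f)=\HH_*(\phi^K)$ for both groups $K$.

Let $M_k$ and $N_k$ be the modules given by the $k$-skeleta, with $M_{-1}=N_{-1}=*$. The quotients $P_k=M_k/M_{k-1}$ and $Q_k=N_k/N_{k-1}$ are wedges of modules $\Sigma^k(\C_2/K)_+\wedge\HF$. Suppose we have, for all $k\geq0$, maps of exact triangles
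\[
\xymatrix{
\Sigma^{-1}P_k\ar[r]\ar[d]_{\Sigma^{-1}g_k}&M_{k-1}\ar[r]\ar[d]^{f_{k-1}}&M_k\ar[r]\ar[d]^{f_k}&P_k\ar[d]^{g_k}\\
\Sigma^{-1}Q_k\ar[r]&N_{k-1}\ar[r]&N_k\ar[r]&Q_k.
}
\]
By \eqref{eq:bredon} we have $\pi_k^KP_k=C_k(X)^K$, the group $\pi_k^KM_k$ is its subgroup of cycles and maps onto $\pi_k^KM$, and $\Sigma^{-1}P_k\to M_{k-1}\to P_{k-1}$ induces $d$. The same holds for $Y$. Hence the maps $\phi_k=\pi_k^e(g_k)$ form an equivariant chain map, and $\pi_*^K(f)=\HH_*(\phi^K)$ for any $f$ extending all the $f_k$. It remains to build these diagrams, starting either from $f$ or from $\phi$.

Let $f$ be given. As $\pi_j^K(N/N_k)=0$ for $j\leq k$, we have $[M_k,N/N_k]=0$ and $[M_{k-1},\Sigma^{-1}N/N_k]=0$. The first equality lets us lift $f|_{M_k}$ to a map $f_k\colon M_k\to N_k$, and the second makes the middle square commute. Completing this square to a map of triangles gives $g_k$.

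Let $\phi$ be given. For $L=Q_k$ or $L=N_k$, restriction identifies $\pi_k^{\C_2}L$ with the invariants of $\pi_k^eL$. So $\pi_k^e$ identifies the module maps from $P_k$, or from $\Sigma^{-1}P_{k+1}$, to $L$ with the equivariant linear maps from $C_k(X)$, or from $C_{k+1}(X)$, to $\pi_k^eL$. In particular some $g_k$ induces $\phi_k$. If $f_{k-1}$ has been built, the two composites in the left square induce $\phi d$ and $d\phi$, so they agree. Completing this square to a map of triangles gives $f_k$. Finally the $f_k$ extend to a map $f$, because $M$ is the homotopy colimit of the $M_k$.
\end{proof}

Spectra play no further role.

\section{Chain maps to a conjugation sphere}\label{sec:spheres}

We first write down the two complexes that we wish to compare.

A cochain $x$ on $X$ is a linear form on $C(X)$, and its coboundary is the composite $xd$. Take for $E\C_2$ the sphere $S^\infty$ with two cells in each dimension. The cellular cochains of $X_{h\C_2}$, which we call \emph{Borel cochains}, are then the polynomials in $b$ whose coefficients are cochains on $X$, with differential
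\[
D(xb^m)=(xd)\,b^m+(xt)\,b^{m+1};
\]
compare \cite[Chapter~1]{AP}. The map $\rho$ takes the constant term, and $r$ restricts the coefficients to $X^{\C_2}$.

The sphere $S^{n(1+\alpha)}$ is filtered by $S^n\subset S^{n+\alpha}\subset\dots\subset S^{n+n\alpha}$. Besides the base point it has one fixed cell $v_n$ and, for $n<k\leq2n$, two $k$-cells $w_k$ and $\tau w_k$, which are open half-spaces. Put $v_k=tw_k$ for $n<k\leq 2n$. The complex $S_n=C(S^{n(1+\alpha)})$ then has basis $v_n,\dots,v_{2n},w_{n+1},\dots,w_{2n}$, with
\[
tw_k=v_k,\qquad dw_k=v_{k-1},\qquad tv_k=dv_k=0.
\]
The homology of $S_n$ is spanned by $v_{2n}$, and $\bar S_n$ is spanned by $v_n$.

\begin{lemma}\label{lem:spheres}
For an equivariant chain map $\phi\colon C(X)\to S_n$ and $c\in C_k(X)$, let $y_k(c)$ be the coefficient of $v_k$ in $\phi(c)$. Then
\[
\phi\longmapsto y=y_{2n}+y_{2n-1}b+\dots+y_nb^n
\]
is a linear bijection onto the Borel cocycles of total degree $2n$ and of degree at most $n$ in $b$. Moreover $\phi^*$ sends the generator of $\HH^{2n}(S_n)$ to $\rho[y]$, and $\bar\phi^*$ sends the generator of $\HH^n(\bar S_n)$ to the coefficient of $b^n$ in $r[y]$.
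\end{lemma}

\begin{proof}
A linear map of degree zero from $C(X)$ to $S_n$ has the form
\[
\phi(c)=y_k(c)v_k+z_k(c)w_k\qquad(c\in C_k(X)),
\]
where $y_k=0$ unless $n\leq k\leq2n$, and $z_k=0$ unless $n<k\leq2n$. It commutes with $t$ when $y_kt=z_k$ and $z_kt=0$, and with $d$ when $y_{k-1}d=z_k$ and $z_{k-1}d=0$. Since $t^2=d^2=0$, these conditions reduce to
\[
z_k=y_kt=y_{k-1}d\qquad\text{for all }k.
\]
The second equality says that $Dy=0$. When it holds, the first defines $z_k$, which vanishes for $k\leq n$ and for $k>2n$ as required. Finally, the two generators are dual to $v_{2n}$ and $v_n$, so they pull back to $y_{2n}$ and to the restriction of $y_n$ to $X^{\C_2}$.
\end{proof}

\section{Homologically pure spaces are conjugation spaces}\label{sec:pureconj}

A frame can now be read off from the components of a chain map.

\begin{theorem}\label{thm:pureconj}
Every homologically pure space $X$ is a conjugation space.
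\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:chains} with $Y=\bigvee_iS^{n_i(1+\alpha)}$. We obtain a map $\phi=(\phi_i)\colon C(X)\to\bigoplus_iS_{n_i}$ such that $\phi$ and $\bar\phi$ are quasi-isomorphisms. In particular $\HH^{\mathrm{odd}}(X)=0$.

Fix $n$. Both $\HH^{2n}(Y)$ and $\HH^n(Y^{\C_2})$ are the space of families $\lambda=(\lambda_i)$ of scalars indexed by the $i$ with $n_i=n$. The sum $\sum\lambda_i\phi_i$ is finite on each chain, so it is an equivariant chain map $C(X)\to S_n$. By Lemma~\ref{lem:spheres} it corresponds to a cocycle $y^\lambda$, linear in $\lambda$, with
\[
\rho[y^\lambda]=\phi^*\lambda,\qquad
r[y^\lambda]=(\bar\phi^*\lambda)\,b^n+(\text{terms of degree $<n$ in $b$}).
\]
As $\phi^*$ and $\bar\phi^*$ are isomorphisms, the formulas $\sigma(\phi^*\lambda)=[y^\lambda]$ and $\kappa(\phi^*\lambda)=\bar\phi^*\lambda$ define a frame.
\end{proof}

\section{Conjugation spaces are homologically pure}\label{sec:conjpure}

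For the converse we must represent $\sigma(x)$ by a cocycle to which Lemma~\ref{lem:spheres} applies. The following lemma does this, and takes the place of the lifting result \cite[Lemma~6.1]{PRS}.

\begin{lemma}\label{lem:degree}
Let $\eta$ be a homogeneous Borel class on any $\C_2$-space $X$, and let $n\geq0$. If $r(\eta)$ has degree at most $n$ in $b$, then $\eta$ is represented by a cocycle of degree at most $n$ in $b$.
\end{lemma}

\begin{proof}
Let $y$ be a representative with leading term $xb^m$, where $m>n$. It is enough to find one of smaller degree. The equation $Dy=0$ gives $xt=0$. By the hypothesis on $r(\eta)$, the restriction of $x$ to $X^{\C_2}$ is a coboundary $pd$. Extend $p$ by zero on the free cells, so that $pt=0$.

Now $x+pd$ is invariant and vanishes on the fixed cells. Hence $x+pd=qt$, where $q$ agrees with $x+pd$ on one cell of each free orbit and is zero on all other cells. Therefore
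\[
D(pb^m+qb^{m-1})=xb^m+(qd)\,b^{m-1},
\]
and adding this coboundary to $y$ cancels the leading term.
\end{proof}

\begin{theorem}\label{thm:conjpure}
Every conjugation space $X$ of finite type is homologically pure.
\end{theorem}

\begin{proof}
Choose a basis $(x_i)$ of $\HH^*(X)$, with $x_i$ of degree $2n_i$. By the conjugation equation and Lemma~\ref{lem:degree}, the class $\sigma(x_i)$ has a representative of degree at most $n_i$ in $b$. Lemma~\ref{lem:spheres} turns it into an equivariant chain map $\phi_i\colon C(X)\to S_{n_i}$. For each $k$ only finitely many $n_i$ are at most $k$, so these maps combine to
\[
\phi\colon C(X)\longrightarrow\bigoplus_iS_{n_i}=C\Bigl(\bigvee_iS^{n_i(1+\alpha)}\Bigr).
\]
By Lemma~\ref{lem:spheres} again, $\phi^*$ sends the standard basis to the basis $\rho\sigma(x_i)=x_i$ of $\HH^*(X)$, and $\bar\phi^*$ sends the standard basis to the basis $\kappa(x_i)$ of $\HH^*(X^{\C_2})$. So $\phi$ and $\bar\phi$ are quasi-isomorphisms, and Proposition~\ref{prop:chains} applies.
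\end{proof}

Together with Theorem~\ref{thm:pureconj}, this proves the result of Pitsch, Ricka, and Scherer \cite[Theorem~7.1]{PRS}.

\begin{theorem}\label{thm:main}
For a pointed $\C_2$-space of finite type, being a conjugation space is equivalent to being homologically pure. \hfill\qed
\end{theorem}

In the splitting of $X\wedge\HF$ the number of indices with $n_i=n$ is $\dim\HH_{2n}(X)$, so the wedge is of finite type as well.

\section{Spaces of infinite type}\label{sec:finite}

Finite type was used only in the proof of Theorem~\ref{thm:conjpure}, to assemble the maps $\phi_i$. We can do without it once we know that the section $\sigma$ comes from homology. The triangular argument below is modelled on \cite[Section~3]{HHP}, and the invertibility of $\Theta$ is a variant of Olbermann's criterion \cite[Remark~2.4]{Ol}.

\begin{lemma}\label{lem:transpose}
For any conjugation space $X$, the section $\sigma$ in degree $2n$ is the transpose of a linear map $s_n\colon\HH_{2n}(X_{h\C_2})\to\HH_{2n}(X)$.
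\end{lemma}

\begin{proof}
Consider the map
\[
\Theta\colon\HH^{2n}(X_{h\C_2})\longrightarrow\HH^{2n}(X)\oplus\bigoplus_{j<n}\HH^j(X^{\C_2})
\]
whose components are $\rho$ and the coefficients of $b^{2n-j}$ in $r$. Borel cochains modulo $b$ are ordinary cochains, and $\rho$ is onto. By the associated long exact sequence, multiplication by $b$ is injective with image $\ker\rho$. So the source of $\Theta$ is $\bigoplus_{m\leq n}b^{2n-2m}\sigma(\HH^{2m}(X))$.

The class $r(b^{2n-2m}\sigma(x))$ is $\kappa(x)b^{2n-m}$ plus lower terms. Thus $\Theta$ is block triangular, with diagonal blocks $\kappa$ for $m=j<n$ and the identity for $m=n$, and is therefore bijective. Also $\Theta\sigma(x)=(x,0)$. Now $\Theta$ is the transpose of a map $\theta$ between the corresponding homology groups, and $\theta$ must be bijective too. Take for $s_n$ the first component of $\theta^{-1}$.
\end{proof}

\begin{theorem}\label{thm:general}
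An arbitrary pointed $\C_2$-space is a conjugation space if and only if it is homologically pure.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:pureconj}. Let $X$ be a conjugation space and put $W_n=\HH_{2n}(X)$. A cohomology class with coefficients in $W_n$ is a linear map from homology to $W_n$, so $s_n$ is a Borel class with these coefficients. Its composite with any linear form $x\in\HH^{2n}(X)$ on $W_n$ is $\sigma(x)$. Since linear forms separate the points of $W_n$, it follows that $\rho(s_n)$ is the identity of $W_n$ and that $r(s_n)$ has degree at most $n$ in $b$. The coefficient of $b^n$ is a map $k_n\colon\HH_n(X^{\C_2})\to W_n$ with transpose $\kappa$, hence an isomorphism.

The proofs of Lemmas~\ref{lem:degree} and~\ref{lem:spheres} apply unchanged to cochains with values in $W_n$, with $S_n\otimes W_n$ in place of $S_n$. They turn $s_n$ into an equivariant chain map $\phi_n\colon C(X)\to S_n\otimes W_n$ with $\HH_{2n}(\phi_n)=\mathrm{id}$ and $\HH_n(\bar\phi_n)=k_n$. As $S_n$ vanishes below degree $n$, these maps combine to a map $\phi\colon C(X)\to\bigoplus_nS_n\otimes W_n$, and both $\phi$ and $\bar\phi$ are quasi-isomorphisms. A choice of bases of the $W_n$ identifies the target with the chains of a wedge of spheres $S^{n(1+\alpha)}$, and we conclude by Proposition~\ref{prop:chains}.
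\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Studies in Advanced Mathematics 32, Cambridge University Press, 1993.

\bibitem{Br}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{DHM}
D.~Dugger, C.~Hazel, and C.~May, \emph{Equivariant $\underline{\mathbb Z/\ell}$-modules for the cyclic group $C_2$}, arXiv:2203.05287.

\bibitem{FP}
M.~Franz and V.~Puppe, \emph{Steenrod squares on conjugation spaces}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 187--190.

\bibitem{Fu}
Y.~Fuhrmann, \emph{Modular fixed points in equivariant homotopy theory}, arXiv:2506.21413.

\bibitem{GKP}
S.~Ghosh, A.~Kumar, and L.~Pande, \emph{Purity of quaternionic conjugation spaces}, arXiv:2605.09130.

\bibitem{HHP}
J.-C. Hausmann, T.~Holm, and V.~Puppe, \emph{Conjugation spaces}, Algebr. Geom. Topol. \textbf{5} (2005), 923--964.

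\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

\bibitem{KR}
V.~Kharlamov and R.~R\u{a}sdeaconu, \emph{Kalinin effectivity and wonderful compactifications}, arXiv:2603.10372.

\bibitem{Ol}
M.~Olbermann, \emph{Conjugations on $6$-manifolds}, Math. Ann. \textbf{342} (2008), 255--271.

\bibitem{PRS}
W.~Pitsch, N.~Ricka, and J.~Scherer, \emph{Conjugation spaces are cohomologically pure}, Proc. Lond. Math. Soc. (3) \textbf{123} (2021), 313--344. Numbering follows arXiv:1908.03088.

\bibitem{SS}
S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

\end{thebibliography}

\end{document}
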